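\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Ex}{{\mathbb E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Moments of quadratic twists by interpolation]{Moments of central $L$-values of quadratic twists of elliptic curves by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Keating and Snaith \cite{KS} have predicted the size of all positive real moments of central values in families of $L$-functions, but asymptotic formulae are available only for a few small integer exponents. Radziwi{\l}{\l} and Soundararajan \cite{RS} discovered that one known moment, if it can be twisted by a short Dirichlet polynomial, yields upper bounds of the predicted size for all smaller exponents. They carried this out for the quadratic twists of an elliptic curve. Here we give a shorter proof of their theorem, in which the exponent is a complex variable and the bound comes from the maximum modulus principle.

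To state the result, fix an elliptic curve $E/{\mathbb Q}$ of conductor $N$ and root number $\omega$. We normalize $L(s,E)=\sum_n a(n)n^{-s}$ so that $|a(n)|$ is at most the divisor function $\tau(n)$. The letter $d$ is reserved for fundamental discriminants coprime to $2N$, including $d=1$, and $\chi_d=(\frac d\cdot)$. The twist $E_d$ has $L$-function $L(s,E_d)=\sum_n a(n)\chi_d(n)n^{-s}$. By modularity \cite{BCDT}, the function
$$
\Lambda(s,E_d)=(Q|d|)^s\,\Gamma(s+\tfrac12)L(s,E_d), \qquad Q=\frac{\sqrt N}{2\pi},
$$
is entire, is bounded in vertical strips, and satisfies
\begin{equation}\label{FE}
\Lambda(s,E_d)=\omega\chi_d(-N)\Lambda(1-s,E_d).
\end{equation}
It is known that $L(\frac12,E_d)\ge0$ for every $d$ (Waldspurger \cite{Wa}; see also \cite{Guo}). Let ${\mathcal E}$ be the set of $d$ with $\omega\chi_d(-N)=1$. The following is Theorem 1 of \cite{RS}, stated with a constant independent of $k$.

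\begin{theorem}\label{main}
There is a constant $C(E)$ such that, for all large $X$ and all real $k$ with $0\le k\le1$,
$$
\sum_{\substack{|d|\le X\\ d\in{\mathcal E}}}L(\tfrac12,E_d)^k\le C(E)\,X(\log X)^{\frac{k(k-1)}2}.
$$
\end{theorem}

The proof in \cite{RS} begins with Young's inequality $L^k\le kLe^{(k-1)P}+(1-k)e^{kP}$, where $L$ is the suitably scaled central value and $P$ is a sum of $a(p)\chi_d(p)/\sqrt p$ over primes. The exponentials must then be replaced pointwise by short Dirichlet polynomials. For this the primes are divided into an unbounded number of ranges, a Taylor series is truncated in each range, and the discriminants are sorted by the first range in which the truncation fails. Harper \cite{Ha} independently found a related scheme, and later work such as \cite{HRS} and \cite{Hag} follows the same pattern. Gao \cite[Section 4]{Gao} observed that the sorting can be avoided when $1/k$ is an integer, although the ranges and truncations remain.

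We keep the two weights $e^{(k-1)P}$ and $e^{kP}$ from \cite{RS}, but connect them in another way. Averaging $e^{\alpha P/2}$ over small vertical shifts produces a short Dirichlet polynomial $M_\alpha$, which is entire in $\alpha$ and equals $1$ at $\alpha=0$. The function
$$
z\longmapsto\sum_{|d|\le X} L(\tfrac12,E_d)^z\,M_{k-z}(\chi_d)^2
$$
is therefore exactly the $k$-th moment at $z=k$. On the lines $\re z=0$ and $\re z=1$ it is bounded by twisted zeroth and first moments, and the theorem follows. We never need $M_\alpha$ to be close to $e^{\alpha P/2}$ for any particular $d$. Thus there are no ranges of primes, no Taylor remainders and no exceptional discriminants.

This is the interpolation argument of Thorin, in the form given by Stein \cite{St} for analytic families. We do not know of an earlier application to this problem. Heath-Brown \cite{HB1} used convexity to bound fractional moments of $\zeta(s)$, but in the variable $s$, and interpolation of $L^p$ bounds appears in recent work \cite{DWZZ} on character sums. Writing a smoothly truncated sum as an average of Euler products is familiar from sieve theory (see \cite[Appendix D]{GT}). It is also well known that main terms may be read as expectations in a random model (see \cite{GS}, \cite{BELP}).

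We also prove the required twisted first moment. The untwisted problem goes back to \cite{BFH}, \cite{MM} and \cite{Iw}. The treatment in \cite{RS} splits the sieve for square-free numbers into two ranges, and handles one of them with Heath-Brown's quadratic large sieve \cite{HB2}. A second use of the three lines theorem lets us do without both the splitting and the large sieve. This step is an elementary case of the continuation of double Dirichlet series to convex hulls \cite{DGH}, and it uses the functional equation for imprimitive characters as in \v{C}ech \cite{Ce} and Gao and Zhao \cite{GZ}. The error term obtained is weaker than those of \cite{RS} and \cite{Sh}, but any power saving suffices.

Beyond the facts recalled above, the only input deeper than classical analytic number theory is the standard theory of the symmetric square $L$-function, which \cite{RS} uses too. We do not revisit the two distribution theorems of \cite{RS}.

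\section{Two mean value propositions}

\noindent Implied constants may depend on $E$, and on the small positive number $\varepsilon$ where it occurs, but not on $k$. From now on, sums over $d$ include both root numbers, and $L(\frac12,E_d)^0$ means $1$. By a \emph{random multiplicative function} we mean a completely multiplicative $f:{\mathbb N}\to\{-1,0,1\}$ whose values at the primes are independent random variables.

The first proposition says that $\chi_d$ behaves like such a function, and that weighting by the central value merely biases each $\chi_d(p)$.

\begin{proposition}\label{twisted}
For $j=0$ and $j=1$ there are a constant $c_j$ and a random multiplicative function $f_j$, depending only on $E$, such that
\begin{equation}\label{bias}
\Ex f_j(p)=j\,\frac{a(p)}{\sqrt p}+O\Big(\frac1p\Big),
\end{equation}
and such that for all positive integers $u$ and all $X\ge1$,
$$
\sum_d L(\tfrac12,E_d)^j\chi_d(u)e^{-|d|/X}=c_jX\,\Ex f_j(u)+O\big(u^2X^{\frac{23}{25}}\big).
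$$
\end{proposition}

To define $M_\alpha$, fix a probability density $K$ on ${\mathbb R}$ with
\begin{equation}\label{kernel}
K(t)\ll e^{-\sqrt{|t|}/2},\qquad \widehat K(\xi):=\int_{\mathbb R}K(t)e^{-i\xi t}dt=0\quad\text{for }|\xi|\ge1.
\end{equation}
Following Ingham \cite{In}, one may take a constant multiple of
$$
\prod_{r=1}^\infty\Big(\frac{\sin(t/4r^2)}{t/4r^2}\Big)^2.
$$
Indeed, every factor is at most $1$, and those with $r\le\sqrt{|t|}/4$ are at most $e^{-2}$, which gives the decay. The product is the characteristic function of a sum of independent uniform variables, and this sum is bounded by $2\sum_r1/(4r^2)<1$. Fourier inversion then gives the condition on $\widehat K$.

Let $X$ be large and put $y=X^{1/100}$. For $\alpha\in{\mathbb C}$ and a completely multiplicative $f:{\mathbb N}\to\{-1,0,1\}$, define
\begin{equation}\label{defM}
M_\alpha(f)=\int_{\mathbb R}K(t)\exp\Big(\frac\alpha2\sum_{p\le y}\frac{a(p)f(p)}{p^{1/2+it/\log y}}\Big)dt.
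\end{equation}
This is an entire function of $\alpha$ of exponential type, and $M_0(f)=1$.

\begin{proposition}\label{mollified}
Let $j=0$ or $1$, and let $\alpha$ be a complex number whose real part $\beta$ lies in $[-1,1]$. Then
$$
\sum_{|d|\le X}L(\tfrac12,E_d)^j\,|M_\alpha(\chi_d)|^2\ll e^{|\alpha|^3}X(\log X)^{j\beta+\beta^2/2}.
$$
\end{proposition}

Proposition \ref{mollified} is derived from Proposition \ref{twisted} in Section 5, and Proposition \ref{twisted} is proved in Section 6. First we deduce the theorem.

\section{Proof of Theorem \ref{main}}

\noindent The case $k=0$ is trivial, so let $0<k\le1$. Consider the entire function
$$
H(z)=e^{-(k-z)^4}(\log X)^{\frac{z-k^2}2}\sum_{\substack{|d|\le X\\ L(\frac12,E_d)>0}}L(\tfrac12,E_d)^z\,M_{k-z}(\chi_d)^2
$$
in the strip $0\le\re z\le1$, and write $\alpha=k-z$. In this strip $\re(\alpha^4)=|\alpha|^4+O(|\alpha|^2)$. Hence, for fixed $X$, the function $H(z)$ tends to zero uniformly as $|\im z|\to\infty$.

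On the line $\re z=j$, with $j=0$ or $1$, we have $\beta=k-j$, and so $j\beta+\beta^2/2=(k^2-j)/2$. The powers of $\log X$ cancel when we apply Proposition \ref{mollified}, and on both lines
$$
H(z)\ll X\exp\big(|\alpha|^3-\re(\alpha^4)\big)\ll X.
$$
By the maximum modulus principle, $H(k)\ll X$. Since $M_0=1$,
$$
H(k)=(\log X)^{\frac{k-k^2}2}\sum_{|d|\le X}L(\tfrac12,E_d)^k,
$$
and the theorem follows.

\section{Preliminary lemmas}

\noindent Here we record the standard facts that we need. From now on $\delta=1/100$.

\subsection{The symmetric square}

Let $L(s,\sym^2E)$ be the symmetric square $L$-function with the Euler factors at $p\mid N$ omitted. For $\re s\ge\frac12$, its factor at $p\nmid N$ is $1+a(p^2)p^{-s}+O(p^{-2\re s})$, and the reciprocal of this factor is a polynomial in $p^{-s}$ of size $O(1)$. By the work of Rankin, Selberg and Shimura, $L(s,\sym^2E)$ is entire, grows at most polynomially in vertical strips, and is nonzero at $s=1$ (see \cite{Shi} and \cite[Section 5.12]{IK}). Since $a(p)^2=1+a(p^2)$ for $p\nmid N$, it follows from Mertens' estimates that
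\begin{equation}\label{Mertens}
\begin{split}
\sum_{p\le y}\frac{a(p)^2}p&=\log\log y+\log L\Big(1+\frac1{\log y},\sym^2E\Big)+O(1)\\
&=\log\log y+O(1).
\end{split}
\end{equation}

\subsection{The convexity bound}

\begin{lemma}\label{convexity}
Let $\chi$ be a real character modulo $q$, not necessarily primitive. For positive integers $r$, and real $x>0$ and $t$, we have
\begin{align}
\sum_{(n,r)=1}a(n)\chi(n)e^{-nx}&\ll (qr)^\varepsilon q^{1-\delta}x^{-\delta},\label{conv1}\\
\sum_{(n,r)=1}\mu^2(n)a(n)\chi(n)n^{1-it}e^{-nx}&\ll (qr)^\varepsilon q^{\frac12-\delta}(1+|t|)\,x^{-\frac32-\delta}.\label{conv2}
\end{align}
\end{lemma}

\begin{proof}
Let $E'$ be the twist of $E$ by the primitive character inducing $\chi$; its conductor is at most $Nq^2$. Fix $0<\sigma<1$. The convexity bound \cite[Section 5.2]{IK} gives $L(s,E')\ll q^{1-\sigma+\varepsilon}(1+|s|)$ for $\re s\ge\sigma$.

The series $\sum_{(n,r)=1}a(n)\chi(n)n^{-s}$ has the same Euler factors as $L(s,E')$ except at $p\mid Nqr$, where the ratio of the factors is holomorphic and $O_\sigma(1)$. So this series continues to $\re s\ge\sigma$, and is $\ll(qr)^\varepsilon q^{1-\sigma}(1+|s|)$ there. When $\sigma>\frac12$ the same holds with $n$ restricted to be square-free, since this multiplies each Euler factor by $1+O(p^{-2\sigma})$.

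Now insert $e^{-nx}=\frac1{2\pi i}\int_{(3)}\Gamma(s)(nx)^{-s}ds$. Move the line to $\re s=\delta$ for \eqref{conv1}, taking $\sigma=\delta$, and to $\re s=\frac32+\delta$ for \eqref{conv2}, taking $\sigma=\frac12+\delta$.
\end{proof}

\subsection{Dirichlet $L$-functions}

For a character $\psi$ modulo $q$, put $G_\ell(\psi)=\sum_{b\bmod q}\psi(b)e^{2\pi ib\ell/q}$.

\begin{lemma}\label{Dirichlet}
Let $\psi$ be any character modulo $q$. For $-\frac12\le\re w\le2$,
\begin{equation}\label{crude}
(w-1)L(w,\psi)\ll q^2(1+|w|)^3.
\end{equation}
For $\re w=-\frac12$,
\begin{equation}\label{Hurwitz}
L(w,\psi)=\gamma(w)\,q^{-w}\sum_{\ell=1}^\infty G_\ell(\psi)\ell^{w-1},
\end{equation}
where $\gamma(w)\ll|w|$, and $\gamma$ depends on $\psi$ only through $\psi(-1)$.
\end{lemma}

\begin{proof}
Write $L(w,\psi)=q^{-w}\sum_{b=1}^q\psi(b)\zeta(w,b/q)$. Euler--Maclaurin summation gives \eqref{crude}. Hurwitz's formula \cite[Theorem 12.6]{Ap} gives \eqref{Hurwitz} with
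$$
\gamma(w)=(2\pi)^{w-1}\Gamma(1-w)\big(e^{\pi i(w-1)/2}+\psi(-1)e^{-\pi i(w-1)/2}\big),
$$
and the bound for $\gamma$ follows from Stirling's formula.
\end{proof}

\section{Proof of Proposition \ref{mollified}}

\noindent Expanding the exponential in \eqref{defM} and using \eqref{kernel}, we find that
$$
M_\alpha(f)=\sum_{n\le y}b(n)\widehat K\Big(\frac{\log n}{\log y}\Big)f(n),\qquad b(n)=\prod_{p^\nu\|n}\frac1{\nu!}\Big(\frac{\alpha a(p)}{2\sqrt p}\Big)^\nu.
$$
Here $|\widehat K|\le1$, and
$$
\sum_{n\le y}|b(n)|\le y\sum_{n=1}^\infty\frac{|b(n)|}n\le y\exp\Big(|\alpha|\sum_pp^{-3/2}\Big).
$$
The terms in Proposition \ref{mollified} are non-negative, so we may replace the condition $|d|\le X$ by the weight $e^{1-|d|/X}$. We open the square and apply Proposition \ref{twisted} with $u\le y^2$. This gives
\begin{equation}\label{transfer}
\sum_{|d|\le X}L(\tfrac12,E_d)^j|M_\alpha(\chi_d)|^2\ll X\,\Ex|M_\alpha(f_j)|^2+e^{O(|\alpha|)}y^6X^{\frac{23}{25}}.
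\end{equation}
The last term is $e^{O(|\alpha|)}X^{49/50}$, which is acceptable.

Put $\beta_p(t)=\re(\alpha p^{-it/\log y})$. The Cauchy--Schwarz inequality in \eqref{defM}, followed by independence, gives
\begin{equation}\label{CS}
\Ex|M_\alpha(f_j)|^2\le\int_{\mathbb R}K(t)\prod_{p\le y}\Ex\exp\Big(\beta_p(t)\frac{a(p)}{\sqrt p}f_j(p)\Big)dt.
\end{equation}
A random variable $Y$ with values in $[-1,1]$ satisfies Hoeffding's bound $\log\Ex e^{\lambda Y}\le\lambda\Ex Y+\lambda^2/2$ for real $\lambda$, because the second derivative of the left side is a variance and is at most $1$. So by \eqref{bias}, the logarithm of the product in \eqref{CS} is at most
\begin{equation}\label{logproduct}
\sum_{p\le y}\frac{a(p)^2}p\Big(j\beta_p(t)+\frac{\beta_p(t)^2}2\Big)+O(|\alpha|).
\end{equation}
Now $|\beta_p(t)-\beta|\le|\alpha|\min(2,|t|\log p/\log y)$. Replacing $\beta_p(t)$ by $\beta$ therefore changes the sum in \eqref{logproduct} by
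$$
\ll(1+|\alpha|^2)\sum_{p\le y}\frac1p\min\Big(1,\frac{|t|\log p}{\log y}\Big)\ll(1+|\alpha|^2)\log(2+|t|).
$$
For the last step, split the sum at $y^{1/(2+|t|)}$ and use Mertens' estimates. In view of \eqref{Mertens} and \eqref{kernel}, we conclude that
$$
\Ex|M_\alpha(f_j)|^2\ll(\log X)^{j\beta+\beta^2/2}\int_{\mathbb R}e^{-\sqrt{|t|}/2}(2+|t|)^Bdt
$$
for some positive $B\ll1+|\alpha|^2$. The integral is $\ll e^{O(B)}\Gamma(2B+2)\ll e^{|\alpha|^3}$. Together with \eqref{transfer}, this proves the proposition.

\section{Proof of Proposition \ref{twisted}}

\subsection{The case $j=0$}

As $d$ varies, $|d|$ runs once over the square-free positive integers coprime to $2N$, and $\chi_d(v)$ is the Jacobi symbol $(\frac v{|d|})$ for every integer $v$. For $v\ne0$ and $h\ge1$, put $\psi_v(h)=(\frac vh)$ if $(h,2N)=1$, and $\psi_v(h)=0$ otherwise. We regard $\psi_v$ as a real character modulo $4N^2|v|$. Its parity is the sign of $v$, and it is principal exactly when $v$ is a square. Comparing Euler products,
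\begin{equation}\label{defD}
D(w,v):=\sum_d\frac{\chi_d(v)}{|d|^w}=L(w,\psi_v)\sum_{(m,2Nv)=1}\frac{\mu(m)}{m^{2w}}.
\end{equation}
Thus $D(w,v)$ is holomorphic in $\re w>\frac12$, apart from a possible simple pole at $w=1$. The residue $\rho(v)$ equals $\frac6{\pi^2}\prod_{p\mid2Nv}\frac p{p+1}$ if $v$ is a square, and is zero otherwise.

Let $f_0(p)$ vanish with probability $1/(p+1)$ if $p\nmid2N$, and with probability $0$ if $p\mid2N$. Let the values $\pm1$ be equally likely. Then $\Ex f_0(p)=0$, and with $c_0=\rho(1)$ we have
\begin{equation}\label{residue}
\rho(v)=c_0\,\Ex f_0(v)\qquad\text{for }v\ge1.
\end{equation}
The sum in the proposition is $\frac1{2\pi i}\int_{(2)}\Gamma(w)X^wD(w,u)dw$. Moving the line to $\re w=\frac34$ and using \eqref{crude}, we obtain $\rho(u)X+O(u^2X^{3/4})$, as required.

\subsection{A second interpolation}

In this subsection and the next, $u$ may be any nonzero integer. For $m\ge1$ and $x>0$, put
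$$
F_m(w,x)=\sum_{(n,m)=1}a(n)e^{-nx}L(w,\psi_{nu}).
$$

\begin{lemma}\label{interp}
For $-\frac12\le\re w\le2$ we have
$$
(w-1)F_m(w,x)\ll m^\varepsilon u^2(1+|w|)^3\,x^{-\delta-\frac35(2-\re w)}.
$$
\end{lemma}

\begin{proof}
For fixed $x$, the function $(w-1)(w+2)^{-3}x^{\delta+\frac35(2-w)}F_m(w,x)$ is holomorphic and bounded in the strip, by \eqref{crude}. By the three lines theorem it is enough to treat the two edges.

If $\re w=2$, we expand $L(w,\psi_{nu})$ and use \eqref{conv1} to get
$$
F_m(w,x)=\sum_{(h,2N)=1}\frac{\psi_u(h)}{h^w}\sum_{(n,m)=1}a(n)\Big(\frac nh\Big)e^{-nx}\ll m^\varepsilon x^{-\delta}.
$$

If $\re w=-\frac12$, then \eqref{Hurwitz} gives
\begin{equation}\label{dual}
F_m(w,x)\ll|w||u|^{\frac12}\sum_{\ell=1}^\infty\ell^{-\frac32}\Big|\sum_{(n,m)=1}\frac{a(n)}{n^w}G_\ell(\psi_{nu})e^{-nx}\Big|.
\end{equation}
Fix $\ell$, and write $n=n_1n_2$, where $n_1$ is composed of primes dividing $2Nu\ell$ and $(n_2,2Nu\ell)=1$. Let $\eta=\pm1$ with $n_2\equiv\eta\pmod4$. By quadratic reciprocity, $\psi_{nu}$ is the product of $\psi_{\eta n_1u}$ and $(\frac\cdot{n_2})$, whose moduli are coprime. The Chinese remainder theorem gives
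$$
G_\ell(\psi_{nu})=\Big(\frac{\eta n_1u}{n_2}\Big)\Big(\frac{4N^2n_1|u|}{n_2}\Big)G_\ell(\psi_{\eta n_1u})\,G_\ell\Big(\Big(\frac\cdot{n_2}\Big)\Big).
$$
The product of the first two factors depends only on $\eta$ and the sign of $u$. If $n_2$ is square-free, the last factor is $(\frac\ell{n_2})\sqrt{\eta n_2}$ by Gauss's evaluation. If $p^2\mid n_2$ it vanishes, because $(\frac\cdot{n_2})$ has period $n_2/p$ and $p\nmid\ell$. Hence
$$
G_\ell(\psi_{nu})=g\,\mu^2(n_2)\psi_\ell(n_2)\sqrt{n_2},
$$
where $g$ depends only on $\ell$, $u$, $n_1$ and $\eta$, and trivially $g\ll|u|n_1$.

We detect the class of $n_2$ modulo $4$ by $\frac12(1+\eta\psi_{-1}(n_2))$. Then we sum over $n_2$ using \eqref{conv2}, with $\chi=\psi_{\pm\ell}$, $r=|u|m$, and $n_1x$ in place of $x$. This shows that the sum over $n$ in \eqref{dual} is
$$
\ll|\ell um|^\varepsilon\,|u|\,|w|\,\ell^{\frac12-\delta}x^{-\frac32-\delta}\sum_{n_1}\frac{\tau(n_1)}{n_1^\delta}.
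$$
The last sum equals $\prod_{p\mid2Nu\ell}(1-p^{-\delta})^{-2}\ll|u\ell|^\varepsilon$. So the sum over $\ell$ in \eqref{dual} converges, and $F_m(w,x)\ll m^\varepsilon u^2|w|^2x^{-3/2-\delta}$, as needed.
\end{proof}

\subsection{The case $j=1$: Estimating the remainder}

We have
$$
L(\tfrac12,E_d)=\frac{1+\omega\chi_d(-N)}{2\pi i}\int_{(3)}(Q|d|)^s\Gamma(s)e^{s^2}L(\tfrac12+s,E_d)\,ds,
$$
as one sees by moving the line to $\re s=-3$ and applying \eqref{FE}. By Mellin inversion for $e^{-|d|/X}$, the sum in the proposition is therefore $T(u)+\omega T(-Nu)$, where
$$
T(u)=\frac1{(2\pi i)^2}\int_{(3)}\int_{(2)}Q^s\Gamma(s)e^{s^2}\Gamma(s+w)X^{s+w}Z(\tfrac12+s,w)\,dw\,ds
$$
and
$$
Z(s,w)=\sum_{n=1}^\infty\frac{a(n)}{n^s}D(w,nu).
$$
By \eqref{crude}, this series converges absolutely for $\re s>3$ and $\frac12<\re w\le2$, $w\ne1$, and it grows polynomially in $w$. We move the $w$-line to $\re w=\frac12+\delta$. The residue at $w=1$ contributes
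\begin{equation}\label{mainterm}
\frac X{2\pi i}\int_{(3)}(QX)^s\Gamma(s)\Gamma(s+1)e^{s^2}R_u(\tfrac12+s)\,ds,
\end{equation}
where $R_u(s)=\sum_na(n)\rho(nu)n^{-s}$.

On the new line, \eqref{defD} gives
$$
\Gamma(s)Z(s,w)=\int_0^\infty\Big(\sum_{(m,2Nu)=1}\frac{\mu(m)}{m^{2w}}F_m(w,x)\Big)x^{s-1}dx.
$$
By Lemma \ref{interp}, the sum over $m$ is $\ll u^2|w|^3x^{-\frac9{10}-\frac25\delta}$. For $x\ge1$ it is also $\ll u^2|w|^3e^{-x}$, by \eqref{crude}. Thus $Z(s,w)$ continues holomorphically in $s$ to $\frac9{10}+\delta\le\re s\le4$, and is $\ll u^2|w|^3/|\Gamma(s)|$ there. We may now move the $s$-line in the remaining double integral to $\re s=\frac25+\delta$; convergence is ensured by the factors $e^{s^2}$ and $\Gamma(s+w)$. It follows that $T(u)$ differs from \eqref{mainterm} by
$$
\ll u^2X^{\frac9{10}+2\delta}=u^2X^{\frac{23}{25}}.
$$

\subsection{The case $j=1$: Analysis of the main term}

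Now let $u$ be positive. Since $\rho$ vanishes on negative integers, $T(-Nu)$ has no main term, and it remains to evaluate \eqref{mainterm}. Introduce the random Euler factor
$$
L_p(s)=\sum_{\nu=0}^\infty\frac{a(p^\nu)f_0(p^\nu)}{p^{\nu s}}=\Big(1-\frac{a(p)f_0(p)}{p^s}+{\mathbf 1}_{p\nmid N}\frac{f_0(p)^2}{p^{2s}}\Big)^{-1},
$$
and let $u_p$ be the largest power of $p$ dividing $u$. By \eqref{residue} and independence,
\begin{equation}\label{Euler}
R_u(s)=c_0\prod_p\Ex\big(f_0(u_p)L_p(s)\big)\qquad(\re s>1).
\end{equation}

Suppose that $\re s\ge\frac13$. Every factor in \eqref{Euler} is $O(1)$. If $p\nmid2Nu$, only even $\nu$ contribute to the expectation, and the factor is $1+a(p^2)p^{-2s}+O(p^{-4/3})$. Hence in this half-plane $R_u(s)$ is $L(2s,\sym^2E)$ times a holomorphic function of size $O(u^\varepsilon)$. Moving the line in \eqref{mainterm} to $\re s=-\frac16$, we obtain $XR_u(\frac12)+O(uX^{5/6})$.

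Finally, $L_p(\frac12)$ is positive, because $|a(p)|\le2$ for all $p$ and $|a(p)|\le p^{-1/2}$ for $p\mid N$. So we may define a random multiplicative function $f_1$ by reweighting the law of each $f_0(p)$:
$$
{\mathbb P}\big(f_1(p)=\xi\big)=\frac{\Ex\big({\mathbf 1}_{f_0(p)=\xi}\,L_p(\frac12)\big)}{\Ex L_p(\frac12)},\qquad\xi\in\{-1,0,1\}.
$$
The products \eqref{Euler} for $R_u$ and $R_1$ differ only at the primes dividing $u$. By analytic continuation,
$$
R_u(\tfrac12)=R_1(\tfrac12)\prod_{p\mid u}\frac{\Ex\big(f_0(u_p)L_p(\frac12)\big)}{\Ex L_p(\frac12)}=R_1(\tfrac12)\,\Ex f_1(u).
$$
This is the required main term, with $c_1=R_1(\frac12)$. Moreover $L_p(\frac12)=1+a(p)f_0(p)/\sqrt p+O(1/p)$, while $\Ex f_0(p)=0$ and $\Ex(f_0(p)^2)=1+O(1/p)$. These give \eqref{bias} for $j=1$, and the proof is complete.

\end{document}
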